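# Efficiency Bounds and Optimal Online Inference for Kiefer–Wolfowitz Methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best asymptotic accuracy in stochastic convex optimization when the loss of each sample can be evaluated at only $m+1$ points. Let $\Sigma_0$ be the optimal covariance when gradients are observed. A limiting covariance $\Sigma$, depending continuously on the Hessian and the gradient covariance, is attained by some algorithm if and only if $\Sigma\succeq\Sigma_0$ and $\operatorname{tr}(\Sigma_0\Sigma^{-1})\le m$. We then identify the exact efficiency bound of each individual problem, in terms of the Hessian and the law of the loss and its gradient at the minimizer. One online algorithm attains this bound on every problem. For two queries the bound has a closed form. Confidence intervals require no additional queries, and the losses may be nonsmooth.

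## 1 Introduction

In simulation models and bandit problems, the loss of a sample can often be evaluated but not differentiated. The method of Kiefer and Wolfowitz (1952) handles this by replacing gradients with finite differences. This paper asks how much accuracy must be lost when only a few evaluations per sample are allowed.

Consider
$$\theta^\star=\operatorname*{argmin}_{\theta\in\mathbb R^d}F(\theta),\qquad F(\theta)=\mathbb E f(\theta;\zeta),$$
where $f(\cdot;\zeta)$ is convex and i.i.d. samples $\zeta_1,\zeta_2,\dots$ arrive sequentially. Write
$$y=f(\theta^\star;\zeta),\quad g=\nabla f(\theta^\star;\zeta),\quad H=\nabla^2F(\theta^\star),\quad S=\mathbb E gg^\top .$$
When gradients are observed, averaged stochastic gradient descent has limiting covariance $\Sigma_0=H^{-1}SH^{-1}$ (Polyak and Juditsky, 1992), and this is optimal (Duchi and Ruan, 2021).

Chen, Lai, Li and Zhang (2021) study the averaged Kiefer–Wolfowitz (AKW) estimator with two queries per sample and i.i.d. search directions $v$ satisfying $\mathbb Evv^\top=I$. Their main theorem is
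$$\sqrt n(\bar\theta_n-\theta^\star)\Rightarrow N(0,H^{-1}QH^{-1}),\qquad Q=\mathbb E[vv^\top Svv^\top].\tag{1}$$
They extend (1) to $m+1$ queries and show that $d+1$ queries recover $\Sigma_0$. These results describe one family of algorithms. They do not say how much of the gap between (1) and $\Sigma_0$ is forced by the query budget. We answer that question as follows.

- **Attainable covariances.** Theorem 3.2 characterizes the covariances $\Sigma(H,S)$ attainable by arbitrary algorithms, and gives an explicit algorithm for each. One of them is $(d/m)\Sigma_0$. The gain over (1), for any fixed direction law, can be an arbitrarily large factor.

- **The exact efficiency bound.** On a given problem one may do better by using more than $H$ and $S$. Theorem 3.3 identifies the exact bound $\mathcal E_m$ in terms of $H$ and the law of $(y,g)$. A single algorithm attains it on every problem, and no algorithm improves on it throughout a neighborhood of any problem.

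- **Closed forms.** For two queries and squared error, Theorem 3.4 gives
$$\mathcal E_1=\mathbb E\big\|\mathbb E[\psi\mid y]\big\|^2+\mathbb E\Big(\operatorname{tr}\operatorname{Cov}(\psi\mid y)^{1/2}\Big)^2,\qquad \psi=H^{-1}g,\tag{2}$$
with no distributional assumption. We also evaluate $\mathcal E_m$, for every $m$, in linear, logistic and quantile regression with Gaussian covariates.

- **Inference.** Theorem 4.1 gives online confidence intervals from the updates already computed.

We close with related work. Central limit theorems for other random-direction schemes appear in Jin, Xiao and Balasubramanian (2021) and Gbaguidi (2025). Duchi, Jordan, Wainwright and Wibisono (2015) obtain worst-case rates for two-point methods up to constants. Jiang and Pananjady (2026) study instance optimality when gradients are observed. Ma and Huang (2025) minimize the variance of two-point gradient estimators. The closest work on design is Li, Ren, Zhang, Chen and Peng (2026), who optimize over unbiased symmetric low-rank projections, given the second-moment matrix, by sampling its eigenvectors with unequal probabilities. Our linear rule is a whitened version of that idea. These design results optimize within a class of gradient estimators. To our knowledge, no exact lower bound over all algorithms was known.

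Several other ideas are borrowed. The trace constraint has the form of the Gill–Massar (2000) inequality in quantum tomography. Control variates for partially observed data go back to Robins, Rotnitzky and Zhao (1994); see Ryabchenko, Qian and Mou (2026) for a zeroth-order version. The duality between unbiased estimation and lower bounds is in the tradition of Barankin (1949) and Polyanskiy and Wu (2019). Steinberger (2023) learns an efficient observation mechanism from a pilot sample under privacy constraints. Our recursion is a stochastic Newton method (Ruppert, 1985).

### 1.1 Notations and organization of the paper

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_*$ for the nuclear norm, and $e_1,\dots,e_d$ for the standard basis. Throughout, $1\le m\le d$. We fix a weight matrix $W\succ0$ and set $A=W^{1/2}H^{-1}$. The law of $z=(y,g)$ is $\mu$. Convergence of such laws means weak convergence together with convergence of $\mathbb E\|g\|^2$. Constants $C$ may change from line to line.

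Section 2 defines the algorithms and Section 3 states the main results. Section 4 treats inference, and Section 5 compares the constants numerically. The proofs are in the Appendix.

## 2 Adaptive Kiefer–Wolfowitz Algorithm

An *algorithm* evaluates $f(\cdot;\zeta_n)$ at no more than $m+1$ points, discards $\zeta_n$, and reports $\hat\theta_n$. Each point may depend on all earlier answers, including those from the same sample, and on independent randomness. The points need not be close together.

Our algorithms use $f(x;\zeta)$ and $m$ difference quotients
$$D_{h,v}(x)=\frac{f(x+hv;\zeta)-f(x;\zeta)}{h}.$$
In the limit $h\to0$ this leads to the following notion. A *rule* $T$ is a randomized Borel procedure with input $z=(y,g)\in\mathbb R^{1+d}$. It reads $y$, then reads $v_1^\top g,\dots,v_m^\top g$ for sequentially chosen directions, and outputs $T(z)\in\mathbb R^d$.

Let $Q_T(z)=\mathbb E\,T(z)T(z)^\top$. The rule is *admissible* if $Q_T$ is continuous and, for some $K$,
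$$\mathbb E\,T(z)=g,\qquad \operatorname{tr}Q_T(z)\le K(1+\|g\|^2)\qquad\text{for all }z.$$

**Linear rules.** Let
$$\mathcal M_m=\{M:0\prec M\preceq I,\ \operatorname{tr}M\le m\}.$$
Take $\Xi\succ0$ and $M\in\mathcal M_m$, with spectral decomposition $M=\sum_a\pi_au_au_a^\top$. Draw a set $\mathcal S$ of at most $m$ indices with $\Pr(a\in\mathcal S)=\pi_a$. For example, lay intervals of lengths $\pi_a$ end to end from $0$, and select those that meet $U+\mathbb Z$, with $U$ uniform on $[0,1)$. Define
$$T_{\Xi,M}(g)=\sum_{a\in\mathcal S}\pi_a^{-1}\,(v_a^\top g)\,\Xi^{1/2}u_a,\qquad v_a=\Xi^{-1/2}u_a.\tag{3}$$
Unlike in AKW, the update direction generally differs from the search direction.

**Lemma 2.1.** *The rule (3) is admissible. If $g$ is random with $\mathbb Egg^\top\preceq\Xi$, then $\mathbb E\,T_{\Xi,M}T_{\Xi,M}^\top\preceq\Xi^{1/2}M^{-1}\Xi^{1/2}$. Equality holds when $\mathbb Egg^\top=\Xi$.*

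**The recursion.** Epoch $\ell=1,2,\dots$ consists of a pilot block followed by $4^\ell$ main samples. Put $N=2^\ell$, $r_\ell=N^{-1/8}$ and $h=N^{-2}$. The pilot block uses a fresh sample for each difference quotient.

1. From the origin, take $N$ steps $x\leftarrow\Pi\big(x-N^{-1/2}d\,D_{h,e_a}(x)e_a\big)$. Here $a$ is uniform and $\Pi$ projects onto $\{\|x\|\le\ell\}$. Let $\tilde\theta_\ell$ be the average of the $N$ starting points of these steps.
2. For each $(a,b)$, average $D_{h,e_a}(\tilde\theta_\ell+r_\ell e_b)/r_\ell$ over $N$ samples. Symmetrize the resulting matrix to get $\hat H_\ell$.
3. For each $v=e_a+e_b$ with $a\le b$, average $\min\{D_{h,v}(\tilde\theta_\ell)^2,\ell\}$ over $N$ samples. Let $\hat S_\ell$ be the symmetric matrix for which $v^\top\hat S_\ell v$ equals these averages.

Either matrix is replaced by $I$ if it is not positive definite. Pilot samples are a vanishing fraction of all samples, so from now on $i$ and $n$ count main samples only.

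Set $\hat\theta_0=0$. For sample $i$, in epoch $\ell(i)$, let $x_i$ be the projection of $\hat\theta_{i-1}$ onto the ball with center $\tilde\theta_{\ell(i)}$ and radius $r_{\ell(i)}$. Run a rule on the answers $f(x_i;\zeta_i)$ and $D_{h_i,v}(x_i)$, and call its output $G_i$. The estimator is
$$\hat\theta_n=\frac1n\sum_{i=1}^n\big(x_i-\hat H_{\ell(i)}^{-1}G_i\big).\tag{4}$$

The *linear algorithm* is specified by a continuous map $(H,S)\mapsto M(H,S)\in\mathcal M_m$ on pairs of positive definite matrices. In epoch $\ell$ it uses (3) with $\Xi=\hat S_\ell$ and $M=M(\hat H_\ell,\hat S_\ell)$. Its spacing is $h_i=i^{-\gamma}$ for any $\gamma>1/2$.

The *universal algorithm* instead selects its rule from a growing list by estimated variance. It is specified in Appendix A.5.

## 3 Theoretical Results

**Assumption 1.** $F$ is differentiable and $\nabla F$ is $L$-Lipschitz. At the minimizer $\theta^\star$, $\nabla F$ is differentiable with derivative $H\succ0$.

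**Assumption 2.** $f(\cdot;\zeta)$ is convex and $\mathbb E|f(\theta;\zeta)|<\infty$. For some $\delta,C_0>0$, a measurable subgradient satisfies
$$\mathbb E\|\nabla f(\theta;\zeta)\|^{2+\delta}\le C_0(1+\|\theta-\theta^\star\|)^{2+\delta}\quad\text{for all }\theta.$$

A law $P$ of the loss that satisfies both assumptions is called an *instance*. For convex losses, these conditions follow from Assumptions 1 and 2 of Chen et al. (2021). We do not need their Lipschitz condition on individual Hessians, or their $C^3$ density condition for nonsmooth losses.

**Proposition 3.1.** *Almost surely, $\|\tilde\theta_\ell-\theta^\star\|=o(r_\ell)$ and $\hat H_\ell\to H$. If $S\succ0$, then also $\hat S_\ell\to S$ almost surely.*

**Theorem 3.2 (Attainable covariances).** *Let $\Sigma(H,S)\succ0$ be a continuous function of the positive definite pair $(H,S)$. The following are equivalent.*

*(i) Some algorithm satisfies $\sqrt n(\hat\theta_n-\theta^\star)\Rightarrow N(0,\Sigma(H,S))$ at every instance with $S\succ0$.*

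*(ii) For all $(H,S)$,*
$$\Sigma\succeq\Sigma_0\qquad\text{and}\qquad\operatorname{tr}(\Sigma_0\Sigma^{-1})\le m.\tag{5}$$

*When (ii) holds, the linear algorithm with $M=S^{1/2}H^{-1}\Sigma^{-1}H^{-1}S^{1/2}$ satisfies (i).*

In particular, $c\Sigma_0$ is attainable exactly when $c\ge d/m$. The $d+1$ queries used by Chen et al. (2021) to reach $\Sigma_0$ on every problem are therefore necessary.

### 3.1 Optimal choice of directions

For $S\succeq0$, let $\lambda_1,\dots,\lambda_d$ be the singular values of $AS^{1/2}$, and define
$$\mathcal W_m(H,S)=\inf_{M\in\mathcal M_m}\operatorname{tr}(AS^{1/2}M^{-1}S^{1/2}A^\top)=\inf\Big\{\sum_a\frac{\lambda_a^2}{\pi_a}:0<\pi_a\le1,\ \sum_a\pi_a\le m\Big\}.$$
The two infima agree because $(M^{-1})_{aa}\ge1/M_{aa}$ in the basis of right singular vectors. For $S\succ0$ the minimizer is $\pi_a=\min\{1,c\lambda_a\}$, with $c$ chosen so that $\sum_a\pi_a=m$. The corresponding $M$ is continuous in $(H,S)$. Hence the linear algorithm attains $\operatorname{tr}(W\Sigma)=\mathcal W_m(H,S)$, the minimum over (5). For two queries,
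$$\mathcal W_1(H,S)=\|AS^{1/2}\|_*^2 .$$

No fixed direction law in (1) comes within a constant factor of this when $d\ge2$. Take $W=I$ and $H=S=uu^\top+\epsilon(I-uu^\top)$, with $\|u\|=1$ and $\epsilon\le1$. Then $\mathcal W_1\le d^2/\epsilon$, while
$$\operatorname{tr}(H^{-1}QH^{-1})\ge\epsilon^{-2}\,\mathbb E\big[(u^\top v)^2(\|v\|^2-(u^\top v)^2)\big].$$
The expectation is positive for some $u$, since its average over the sphere is positive.

### 3.2 The efficiency bound of an instance

Define the asymptotic risk of an algorithm at an instance $P$ by
$$\mathcal R(P)=\sup_{b>0}\ \limsup_{n\to\infty}\ \mathbb E\min\big\{n\|W^{1/2}(\hat\theta_n-\theta^\star)\|^2,\ b\big\}.$$
It equals $\operatorname{tr}(W\Sigma)$ when the limit law is $N(0,\Sigma)$. Define also
$$\mathcal E_m(H,\mu)=\inf_{T\text{ admissible}}\int q_T\,d\mu,\qquad q_T(z)=\mathbb E\|AT(z)\|^2 .$$

**Theorem 3.3 (Efficiency bound).**

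*(i) The universal algorithm, which depends only on $d$, $m$ and $W$, satisfies $\mathcal R(P)\le\mathcal E_m(H,\mu)$ at every instance.*

*(ii) Fix any algorithm, any instance $P$ and any $c<\mathcal E_m(H,\mu)$. There are instances $P'$ with $\mathcal R(P')>c$, with Hessian $H$, and with $(\theta^{\star\prime},\mu')$ arbitrarily close to $(\theta^\star,\mu)$. Their losses are smooth, with bounded second and third derivatives.*

*(iii) If $m=1$, then for any $\epsilon>0$ the instance in (ii) can be chosen so that its loss $f'$ can be coupled with $f$ to satisfy*
$$\Pr\Big\{\sup_{\|\theta-\theta^\star\|\le1/\epsilon}|f'(\theta)-f(\theta)|>\epsilon\Big\}\le\epsilon .$$

As an infimum of continuous functions, $\mathcal E_m$ is upper semicontinuous. Parts (i) and (ii) thus say that it is the smallest upper semicontinuous function of $(H,\mu)$ that bounds the risk of some algorithm. The instance $P'$ does not depend on $n$. Part (iii) says that, with two queries, even approximate knowledge of the law of the entire loss function cannot improve the bound.

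**Remark (scope).** We prove (iii) only for $m=1$. The smoothness constants of $P'$ may grow as $P'$ approaches $P$. The list of rules in the universal algorithm comes from a separability argument, so (i) makes no claim about computational cost. The linear algorithm is explicit.

### 3.3 Closed forms and examples

Let $\bar g(y)=\mathbb E[g\mid y]$ and $S(y)=\operatorname{Cov}(g\mid y)$, and put
$$\mathcal C_m=\mathbb E\|A\bar g(y)\|^2+\mathbb E\,\mathcal W_m(H,S(y)).$$
Call $g$ *conditionally elliptical* if, given $y$, it has the law of $\bar g(y)+S(y)^{1/2}\xi$, where $\xi$ is orthogonally invariant with identity covariance.

**Theorem 3.4.** *For every instance,*
$$\operatorname{tr}(W\Sigma_0)\le\mathcal E_m\le\min\{\mathcal C_m,\mathcal W_m(H,S)\}.$$
*Moreover:*

*(a) $\mathcal E_1=\mathcal C_1$.*

*(b) $\mathcal E_m=\mathcal C_m$ for every $m$ if $g$ is conditionally elliptical.*

*(c) $\mathcal E_m=\operatorname{tr}(W\Sigma_0)$ for every $m\ge2$ if $g$ takes countably many values.*

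With $W=I$, part (a) is formula (2). It rests on a rigidity property: an admissible rule with one direction is, on average over its randomness, affine in the directional derivative. Parts (b) and (c) show that for $2\le m<d$ no formula involving only $\bar g(y)$ and $S(y)$ can hold in general.

In the examples, the covariate $X$ is a nondegenerate centered Gaussian vector and $Y$ is the response.

**Example 3.5 (Linear and quantile regression).** Let the noise $\varepsilon$ be independent of $X$. Then $y$ is a function of $\varepsilon$, and $g$ is a function of $\varepsilon$ times $X$. So $g$ is conditionally elliptical, with $\bar g=0$ and $S(y)$ proportional to $S$. By homogeneity, $\mathcal E_m=\mathcal W_m(H,S)$. The explicit linear algorithm is exactly optimal for every $m$.

**Example 3.6 (Logistic regression).** Let the model be well specified, with $d\ge2$ and $\theta^\star\ne0$. The value $y=\log(1+e^{-YX^\top\theta^\star})$ reveals $YX^\top\theta^\star$. Given $y$, the gradient is Gaussian with covariance of rank $d-1$, so $\mathcal E_m=\mathcal C_m$. Since $\mathcal W_m(H,S')=\operatorname{tr}(AS'A^\top)$ when $S'$ has rank at most $m$, we get $\mathcal E_{d-1}=\operatorname{tr}(W\Sigma_0)$. Here $d$ queries give full efficiency, because the loss value supplies one direction.

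## 4 Online Statistical Inference

The increments in (4) give a covariance estimator that can be updated online:
$$\hat\Sigma_n=\frac1n\sum_{i=1}^n\hat H_{\ell(i)}^{-1}G_iG_i^\top\hat H_{\ell(i)}^{-1}.$$

**Theorem 4.1.** *Use the universal algorithm, or the linear algorithm at an instance with $S\succ0$. If $w^\top\Sigma_0w>0$, then*
$$\frac{\sqrt n\,w^\top(\hat\theta_n-\theta^\star)}{(w^\top\hat\Sigma_nw)^{1/2}}\Rightarrow N(0,1).$$
*For the linear algorithm, $\hat\Sigma_n\to H^{-1}S^{1/2}M^{-1}S^{1/2}H^{-1}$ in probability. For the universal algorithm, $\operatorname{tr}(W\hat\Sigma_n)\to\mathcal E_m(H,\mu)$ in probability.*

The usual normal intervals are therefore asymptotically exact, and no sample is queried more than $m+1$ times. By comparison, the plug-in method of Chen et al. (2021) uses extra queries for the Hessian.

## 5 Numerical Comparison

Consider least squares with $d=20$, $m=1$, $W=I$ and unit noise variance. Let $X\sim N(0,\Omega)$, where $\Omega$ has unit diagonal and common correlation $\varrho$. Formula (1) gives risk $d\operatorname{tr}\Omega^{-2}$ for coordinate directions and $2\operatorname{tr}\Omega^{-1}+d\operatorname{tr}\Omega^{-2}$ for Gaussian directions. Spherical directions multiply the latter by $d/(d+2)$. The optimum is $(\operatorname{tr}\Omega^{-1/2})^2$. The table evaluates these limits; it is not a simulation.

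| $\varrho$ | Gaussian | Spherical | Coordinate | Optimal |
|---|---|---|---|---|
| 0 | 440 | 400 | 400 | 400 |
| 0.2 | 643 | 584 | 595 | 471 |
| 0.5 | 1596 | 1451 | 1520 | 739 |
| 0.9 | 38380 | 34891 | 38000 | 3638 |

# Appendix

## A Proofs of the Upper Bounds

### A.1 Preliminaries

**Proof of Lemma 2.1.** Averaging (3) over $\mathcal S$ gives $g$, and $Q_T$ is a quadratic polynomial in $g$. If $\mathbb Egg^\top=\Xi$, the variables $v_a^\top g$ are orthonormal in $L^2$. The cross terms then vanish, leaving $\sum_a\pi_a^{-1}\Xi^{1/2}u_au_a^\top\Xi^{1/2}$. Finally, $T=Bg$ for an independent random matrix $B$, so the second moment of $T$ is monotone in that of $g$. ∎

We suppress $\zeta$ and write $z(x)=(f(x),\nabla f(x))$, with law $\mu_x$. The vector $\mathbb E\nabla f(x)$ is a subgradient of $F$, so it equals $\nabla F(x)$. Put
$$e(x,h)=\sup_{\|v\|\le1}|D_{h,v}(x)-v^\top\nabla f(x)|.$$

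**Lemma A.1.**

*(i) $\mathbb E\,e(x,h)\le Ld^2h$.*

*(ii) $\mathbb E\|z(x)-z\|\le C\|x-\theta^\star\|$ when $\|x-\theta^\star\|\le1$.*

*(iii) For bounded $x,h,v$, the variables $D_{h,v}(x)$ are bounded in $L^{2+\delta}$. Uniformly over bounded $v$, $D_{h,v}(x)-v^\top g\to0$ in $L^2$ as $(x,h)\to(\theta^\star,0)$.*

*Proof.* The function $\Delta_x(u)=f(x+u)-f(x)-u^\top\nabla f(x)$ is convex and nonnegative, with mean at most $L\|u\|^2/2$. The ball of radius $h$ lies in the convex hull of the points $\pm\sqrt d\,he_a$. Hence $h\,e(x,h)\le\sum_{a,\pm}\Delta_x(\pm\sqrt d\,he_a)$, which gives (i).

Let $r=\|x-\theta^\star\|$. The vector $p=\nabla f(x)-g$ is a subgradient of $\Delta_{\theta^\star}$ at $x-\theta^\star$. Therefore
$$r\|p\|\le\sup_{\|u\|\le2r}\Delta_{\theta^\star}(u)=2r\,e(\theta^\star,2r).$$
Also $|f(x)-y|\le r(\|g\|+e(\theta^\star,r))$. These bounds give (ii).

By convexity, $D_{h,v}(x)$ lies between $v^\top\nabla f(x)$ and $v^\top\nabla f(x+hv)$, which gives the moment bound. Parts (i) and (ii) give convergence in $L^1$, and interpolation gives convergence in $L^2$. ∎

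### A.2 Proof of Proposition 3.1

Take $\ell\ge\|\theta^\star\|$. In pilot step 1 the gradient estimate has second moment $O(\ell^2)$ and bias $O(h)$. With $\eta=N^{-1/2}$, convexity and nonexpansiveness of the projection give
$$\mathbb E\|x_{t+1}-\theta^\star\|^2\le\mathbb E\|x_t-\theta^\star\|^2-2\eta\,\mathbb E[F(x_t)-F(\theta^\star)]+C\eta\ell h+C\eta^2\ell^2 .$$
Summing and applying Jensen's inequality yields $\mathbb E[F(\tilde\theta_\ell)-F(\theta^\star)]\le C\ell^2N^{-1/2}$. By Markov's inequality and Borel–Cantelli, this excess loss is eventually below $N^{-1/3}$.

Convexity and $H\succ0$ give
$$F(x)-F(\theta^\star)\ge c\min\{\|x-\theta^\star\|^2,\|x-\theta^\star\|\}$$
for some $c>0$. Thus $\|\tilde\theta_\ell-\theta^\star\|=O(N^{-1/6})=o(r_\ell)$.

On the event $\|\tilde\theta_\ell-\theta^\star\|\le1$, each average of quotients in step 2 is within $N^{-1/4}=o(r_\ell)$ of its conditional mean, except with probability $O(N^{-1/2})$. That mean is
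$$e_a^\top\nabla F(\tilde\theta_\ell+r_\ell e_b)+O(h)=r_\ell H_{ab}+o(r_\ell).$$
Each average in step 3 is within $1/\ell$ of its conditional mean, except with probability $O(\ell^4/N)$. That mean tends to $v^\top Sv$ by Lemma A.1(iii). Borel–Cantelli completes the proof. ∎

### A.3 A limit theorem for the recursion

The pilot blocks do not use main samples. We may therefore condition on all of them, and fix a realization for which Proposition 3.1 holds. Then $\|x_i-\theta^\star\|\le2r_{\ell(i)}$ for all large $i$. Write $\hat H_i$ for $\hat H_{\ell(i)}$, and $\mathbb E_{i-1}$ for expectation given the past.

**Lemma A.2.** *Suppose $G_i=\nabla F(x_i)+\varepsilon_i+b_i$, where $\mathbb E_{i-1}\varepsilon_i=0$ and $\sum_{i\le n}\|b_i\|=o(\sqrt n)$ almost surely. Suppose there are bounded deterministic matrices $Q_i$ such that, for each $\eta>0$,*
$$\|\mathbb E_{i-1}\varepsilon_i\varepsilon_i^\top-Q_i\|+\mathbb E_{i-1}\big[\|\varepsilon_i\|^2\mathbf 1\{\|\varepsilon_i\|>\eta\sqrt i\}\big]$$
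*is bounded by a deterministic sequence tending to zero. Put $\Sigma_n=n^{-1}\sum_{i\le n}H^{-1}Q_iH^{-1}$.*

*Then $\hat\Sigma_n-\Sigma_n\to0$ in probability. Along any subsequence on which $\Sigma_n\to\Sigma$, we have $\sqrt n(\hat\theta_n-\theta^\star)\Rightarrow N(0,\Sigma)$.*

*Proof.* Let $\rho_i=x_i-\theta^\star-\hat H_i^{-1}\nabla F(x_i)$ and $Y_n=\sum_{i\le n}\hat H_i^{-1}(\varepsilon_i+b_i)$. Then
$$n(\hat\theta_n-\theta^\star)=\sum_{i\le n}\rho_i-Y_n .$$
Beyond some index $i_0$ the projection ball contains $\theta^\star$. By Assumption 1, there are deterministic $\epsilon_i\to0$, with $\epsilon_i\le1/4$ for $i\ge i_0$, such that
$$\|\rho_{i+1}\|\le\epsilon_i\|x_{i+1}-\theta^\star\|\le\epsilon_i\|\hat\theta_i-\theta^\star\|.$$
So $a_n=\sum_{i\le n}\|\rho_i\|$ satisfies $a_{i+1}\le a_i+\epsilon_i(a_i+\|Y_i\|)/i$. Iterating,
$$a_n\le Cn^{1/4}\Big(a_{i_0}+\sum_{i_0\le i<n}\epsilon_i\,i^{-5/4}\|Y_i\|\Big).$$
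The martingale part of $Y_i$ is $O(\sqrt i)$ in $L^2$, and the rest is $o(\sqrt i)$ almost surely. Hence $a_n=o_P(\sqrt n)$. Since $\hat H_i\to H$,
$$\sqrt n(\hat\theta_n-\theta^\star)=-n^{-1/2}\sum_{i\le n}H^{-1}\varepsilon_i+o_P(1).$$

For a martingale array, the conditional Lindeberg condition and convergence of the conditional variances imply asymptotic normality. Under the same conditions, the sum of squares has the same limit as the conditional variance (Hall and Heyde, 1980, Corollary 3.1 and Theorem 2.23). Apply these facts to linear functionals along subsequences. The terms $\nabla F(x_i)+b_i$ do not affect $\hat\Sigma_n$, because $n^{-1}\sum_{i\le n}\|\nabla F(x_i)+b_i\|^2\to0$. ∎

**The linear algorithm.** The directions and the weights $1/\pi_a$ remain bounded, since $\hat S_\ell\to S\succ0$ and $M(\hat H_\ell,\hat S_\ell)\to M\succ0$. By Lemmas 2.1 and A.1(i),
$$b_i:=\mathbb E_{i-1}G_i-\nabla F(x_i)=O(i^{-\gamma}).$$
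By Lemma A.1(iii), the conditional $(2+\delta)$-th moments of $G_i$ are bounded, and
$$\mathbb E_{i-1}[D_{h_i,v_a}(x_i)D_{h_i,v_b}(x_i)]=v_a^\top Sv_b+o(1)=\mathbf 1\{a=b\}+o(1).$$
Thus Lemma A.2 applies with $Q_i=S^{1/2}M^{-1}S^{1/2}$. The limit does not depend on the pilot, so it also holds unconditionally.

For the matrix $M$ in Theorem 3.2, condition (5) says exactly that $M\in\mathcal M_m$, and $H^{-1}S^{1/2}M^{-1}S^{1/2}H^{-1}=\Sigma$. This proves (ii)⇒(i) in Theorem 3.2, and also the linear case of Theorem 4.1.

### A.4 Smoothed rules

By Gram–Schmidt, adding unused directions if necessary, we may assume that the $m$ directions of a rule are orthonormal. For $\sigma>0$ define the *smoothed rule*
$$T^\sigma(z)=T(z+\sigma Z),\qquad Z\sim N(0,I_{1+d}).$$
By orthonormality, this amounts to adding independent $N(0,\sigma^2)$ noise to each answer.

Let $\omega=(y_0,v_1,y_1,\dots,v_m,y_m,t)$ record the noisy answers, the directions and the output. Let $\Lambda$ be the law of $\omega$ at $z=0$. The law of $\omega$ at $z=(y,g)$ has density with respect to $\Lambda$ equal to
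$$L_z(\omega)=\exp\Big\{\sigma^{-2}\sum_{j=0}^m\big(a_jy_j-a_j^2/2\big)\Big\},\qquad a_0=y,\quad a_j=v_j^\top g.$$

For $z$ in a cube, $L_z$ is within constant factors of the exponential of a linear function of $z$. By convexity, $L_z\le C\sum_{z'}L_{z'}$, where $z'$ runs over the vertices. Dominated convergence then gives the following fact.

**(S)** *If $\mathbb E\|T^\sigma(z)\|^2<\infty$ for all $z$, then $Q_{T^\sigma}$ is continuous, and $\|T^\sigma(z)\|^2$ is uniformly integrable over bounded sets of $z$.*

If $T$ is admissible, so is $T^\sigma$, and $\int q_{T^\sigma}d\mu\to\int q_Td\mu$ as $\sigma\to0$. Thus smoothed rules suffice in the definition of $\mathcal E_m$.

### A.5 The universal algorithm and proof of Theorem 3.3(i)

*The list of rules.* For each integer $K$, consider the functions $Q_T$ of smoothed admissible rules with growth constant $K$. This set is separable for locally uniform convergence. Take a countable dense subset for each $K$. This gives smoothed rules $T_1,T_2,\dots$, with noise levels $\sigma_j$. By dominated convergence,
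$$\inf_j\int q_{T_j}d\mu=\mathcal E_m(H,\mu)\quad\text{for all }(H,\mu).\tag{6}$$

*Finite differences.* Run $T_j$ at $x$ with difference quotients in place of derivatives, and call the output $G$. Given $\zeta$, each Gaussian answer is shifted by at most $e(x,h)$. Coupling the answers one at a time and using Lemma A.1(i), we may arrange that
$$\Pr\{G\ne T_j(z(x))\}\le mLd^2h/\sigma_j.\tag{7}$$

*The schedule.* Let $\mathcal K_J$ be the set of laws with $\mathbb E|y|+\mathbb E\|g\|^{2+1/J}\le J$. It is compact in the bounded-Lipschitz metric $d_{BL}$, and $\nu\mapsto\int Q_{T_j}d\nu$ is continuous on it. Using also (S) and the growth bound, choose increasing integers $\ell_J\ge J$ such that the following hold for all $\ell\ge\ell_J$, $j\le J$ and $\nu,\nu'\in\mathcal K_J$:

- $\sigma_j\ge1/\ell$;
- $\big\|\int Q_{T_j}d\nu-\int Q_{T_j}d\nu'\big\|\le1/J$ whenever $d_{BL}(\nu,\nu')\le Jr_\ell$;
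- $\int\mathbb E[\|T_j(z)\|^2\mathbf 1\{\|T_j(z)\|>\ell\}]\,\nu(dz)\le1/J$.

Let $J(\ell)=\max\{J:\ell_J\le\ell\}$, or $1$ if this set is empty. The schedule does not depend on the instance.

*The algorithm.* Add a fourth step to the pilot block. For each $j\le J(\ell)$, run $T_j$ at $\tilde\theta_\ell$ on $N$ fresh samples, with spacing $N^{-2}$. Let $\hat Q_j$ be the average of $GG^\top\mathbf 1\{\|G\|\le\ell\}$. Choose $j(\ell)$ to minimize $\operatorname{tr}(W\hat H_\ell^{-1}\hat Q_j\hat H_\ell^{-1})$. Use $T_{j(\ell)}$ in the main block, with $h_i=i^{-2}$.

*Analysis.* Fix an instance. For large $\ell$ and all $x$ with $\|x-\theta^\star\|\le2r_\ell$, Lemma A.1(ii) and Assumption 2 give
$$\mu_x\in\mathcal K_{J(\ell)},\qquad d_{BL}(\mu_x,\mu)\le J(\ell)r_\ell.$$
By (7), some coupling in the fourth pilot step fails with probability $O(\ell^2/N)$. By Chebyshev's inequality, some coupled average deviates from its mean by more than $1/\ell$ with probability $O(\ell^7/N)$. Both bounds are summable. So, almost surely,
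$$\max_{j\le J(\ell)}\Big\|\hat Q_j-\int Q_{T_j}d\mu\Big\|\to0 .$$
Uniformly over $Q\succeq0$, we have $\operatorname{tr}(W\hat H_\ell^{-1}Q\hat H_\ell^{-1})=(1+o(1))\operatorname{tr}(AQA^\top)$. Together with (6), this gives $\int q_{T_{j(\ell)}}d\mu\to\mathcal E_m(H,\mu)$ almost surely.

Now condition on the pilot. For main sample $i$, let $G_i'=T_{j(\ell(i))}(z(x_i))$ be the coupled output, and set
$$b_i=G_i-G_i',\qquad\varepsilon_i=G_i'-\nabla F(x_i),\qquad Q_i=\int Q_{T_{j(\ell(i))}}d\mu .$$
By (7), $\sum_i\Pr(b_i\ne0)<\infty$, so $b_i=0$ eventually. Admissibility gives $\mathbb E_{i-1}\varepsilon_i=0$. The schedule gives the remaining hypotheses of Lemma A.2, because $\ell(i)=O(\log i)$.

We have $\operatorname{tr}(W\Sigma_n)\to\mathcal E_m$. Also $\Sigma_n\succeq\Sigma_0$, since $Q_T(z)\succeq gg^\top$. Passing to subsequences on which $\Sigma_n$ converges proves Theorem 3.3(i) and the universal case of Theorem 4.1, conditionally on the pilot. The reverse Fatou lemma and bounded convergence remove the conditioning. ∎

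## B Proofs of the Lower Bounds

Take $\theta^\star=0$ and $0<c<\mathcal E_m(H,\mu)$. If $\mathcal E_m=0$, the claims only require an instance with positive risk or are trivial, and the constructions below give $\mathcal R(P')\ge0>c$ with $s=0$.

For a law $\nu$ and a bounded function $s:\mathbb R^{1+d}\to\mathbb R^d$, put
$$a(\nu,s)=\mathbb E_\nu[s(z)^\top Ag],\qquad \mathcal I(\nu,s)=\sup_U\mathbb E_\nu\big[2s(z)^\top U(z)-\|U(z)\|^2\big].$$
The supremum is over all rules with bounded output. The integrand equals $\|s\|^2-\|s-U\|^2$, so we may restrict to $\|U\|\le\|s\|_\infty$.

### B.1 Duality

**Lemma B.1.** *There are laws $\nu$ arbitrarily close to $\mu$, and bounded functions $s$, with the following properties. The law $\nu$ has a Lebesgue density, $g$ is bounded and $y$ is integrable under $\nu$, and*
$$\mathbb E_\nu g=\mathbb E_\nu s=0,\qquad 2a(\nu,s)-\mathcal I(\nu,s)>c .$$

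*Proof.* Fix $c'\in(c,\mathcal E_m)$, a small $\sigma\le1$ and a large $K$. Put $w(z)=1+\|g\|^2$.

*Step 1: compactness.* Let $\mathcal L$ be the set of laws of $\omega=(y_0,v_1,y_1,\dots,v_m,y_m,t)$ under which the $v_j$ are orthonormal, and each $y_j$ is $N(0,\sigma^2)$ and independent of the preceding coordinates. These conditions are linear and weakly closed.

Every smoothed rule gives a member of $\mathcal L$. Conversely, the conditional laws of each $v_j$ and of $t$ given the preceding coordinates turn a member of $\mathcal L$ into a smoothed rule. Define
$$q_\Lambda(z)=\int\|At\|^2L_z\,d\Lambda,\qquad b_\Lambda(z)=\int tL_z\,d\Lambda-g .$$
Both are affine in $\Lambda$. The maps $\Lambda\mapsto q_\Lambda(z)$ and $\Lambda\mapsto\int q_\Lambda d\mu$ are lower semicontinuous.

The set $\{\Lambda\in\mathcal L:q_\Lambda(0)\le K\}$ is tight and closed, hence compact. On it, $\Lambda\mapsto b_\Lambda(z)$ is continuous. Indeed, $\|tL_z\|_{L^{3/2}}\le\|t\|_{L^2}\|L_z\|_{L^6}$ is uniformly bounded, which gives uniform integrability.

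No $\Lambda$ satisfies $\int q_\Lambda d\mu\le c'$, $q_\Lambda\le Kw$ and $b_\Lambda\equiv0$ simultaneously. By (S), such a $\Lambda$ would give an admissible rule with cost below $\mathcal E_m$. By the finite intersection property, there are finitely many points $z_k$, including $0$, and some $\eta>0$, for which the system
$$\int q_\Lambda d\mu<c',\qquad q_\Lambda(z_k)<Kw(z_k),\qquad\|b_\Lambda(z_k)\|<\eta$$
has no solution.

*Step 2: separation.* Consider the $\Lambda$ for which these finitely many quantities are finite. Their values form a convex set, disjoint from the open convex set described by the inequalities. So there are $\alpha_0,\alpha_k\ge0$ and $\beta_k\in\mathbb R^d$, not all zero, such that for all these $\Lambda$,
$$\alpha_0\!\int q_\Lambda d\mu+\sum_k\alpha_kq_\Lambda(z_k)+\sum_k\beta_k^\top b_\Lambda(z_k)\ge\alpha_0c'+K\sum_k\alpha_kw(z_k)+\eta\sum_k\|\beta_k\|.$$

Substitute the smoothed version of the rule $d\,g_ae_a$, with $a$ uniform. It has $b_\Lambda=0$ and $q_\Lambda\le K_0w$, where $K_0$ does not depend on $\sigma$ or $K$. When $K>K_0$, this forces $\alpha_0>0$. Normalizing $\alpha_0=1$, it also gives
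$$\sum_k\alpha_kw(z_k)\le\frac{K_0\int w\,d\mu}{K-K_0}.$$
Increase each $\alpha_k$ slightly so that all are positive. The left side of the separating inequality remains at least $c'$.

*Step 3: the score.* Let $\varphi_\sigma$ be the $N(0,\sigma^2I)$ density. Define
$$\tilde\nu=\Big(\mu+\sum_k\alpha_k\delta_{z_k}\Big)*\varphi_\sigma,\qquad -2A^\top s(z)\,\tilde\nu(z)=\sum_k\beta_k\varphi_\sigma(z-z_k).$$
The function $s$ is bounded because every $\alpha_k$ is positive. For a bounded rule $U$, apply Step 2 to the smoothed version of $A^{-1}U$. This gives
$$\int\mathbb E\big[\|U\|^2-2s^\top(U-Ag)\big]\,d\tilde\nu\ge c'.$$
Let $\nu$ be $\tilde\nu$ normalized to mass one. As $\sigma\to0$ and $K\to\infty$, the mass of $\tilde\nu$ tends to one and $\nu\to\mu$. So $2a-\mathcal I\ge c'-o(1)$.

Conditioning $\nu$ on $\|g\|\le\rho$, for large $\rho$, changes $\nu$, $a$ and $\mathcal I$ arbitrarily little. Next, with $\bar s=\mathbb E_\nu s$, we have $\mathcal I(\nu,s)=\mathcal I(\nu,s-\bar s)+\|\bar s\|^2$. Centering $s$ therefore decreases $2a-\mathcal I$ by
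$$2\bar s^\top A\,\mathbb E_\nu g-\|\bar s\|^2\le\|A\,\mathbb E_\nu g\|^2=o(1).$$
Finally, translate $\nu$ and $s$ so that $g$ is centered. This changes neither $a$ nor $\mathcal I$. ∎

### B.2 From information to risk

The next lemma uses the van Trees argument (Gill and Levit, 1995). A *transcript* is the list of answers obtained from one sample by a deterministic, possibly adaptive, query strategy.

**Lemma B.2.** *Let $\tilde s$ be a bounded, centered, $\mathbb R^d$-valued function of the sample under $P_0$. Suppose that, for small $t\in\mathbb R^d$, the law $P_t=(1+t^\top\tilde s)P_0$ is an instance with minimizer $-H^{-1}\Gamma t$. Suppose that every transcript $\mathcal T$ satisfies $\mathbb E_0\|\mathbb E_0[\tilde s\mid\mathcal T]\|^2\le\mathcal I'$. Then, for every algorithm and every small $\tau>0$,*
$$\sup_{\|t\|\le\tau}\mathcal R(P_t)\ge2\operatorname{tr}(A\Gamma)-\mathcal I'.$$

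*Proof.* Include the algorithm's randomness in the data. The likelihood ratio after $n$ samples is $\mathscr L_t=\prod_{i\le n}(1+t^\top\bar s_i)$, where $\bar s_i$ is the $P_0$-conditional mean of $\tilde s(\zeta_i)$ given the data through round $i$. The terms $\bar s_i/(1+t^\top\bar s_i)$ are martingale differences under $P_t$. Thus
$$\mathbb E_t\|\nabla_t\log\mathscr L_t\|^2\le n\mathcal I'/(1-\|t\|\|\tilde s\|_\infty).$$

Fix $R>0$ and $\|t_0\|\le\tau$. Rescale a fixed smooth density with finite Fisher information to obtain a prior $p$ on the ball with center $t_0$ and radius $R/\sqrt n$. Its Fisher information has trace $Cn/R^2$.

Let $\psi(t)=-A\Gamma t$. Let $\hat\psi$ be the projection of $W^{1/2}\hat\theta_n$ onto the image of this ball under $\psi$. Integration by parts gives
$$\mathbb E\big[(\hat\psi-\psi(t))^\top\nabla_t\log(p\mathscr L_t)\big]=-\operatorname{tr}(A\Gamma).$$
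By Cauchy–Schwarz, for large $n$,
$$n\,\mathbb E\|\hat\psi-\psi(t)\|^2\ge\frac{\operatorname{tr}(A\Gamma)^2}{B}\ge2\operatorname{tr}(A\Gamma)-B,\qquad B=\frac{\mathcal I'}{1-2\tau\|\tilde s\|_\infty}+\frac C{R^2}.$$
The projected loss is at most the original loss truncated at $b=4R^2\|A\Gamma\|^2$. So the same lower bound holds for the prior average of the truncated risk.

Now average over $t_0$ uniform on $\{\|t_0\|\le\tau\}$. The resulting law of $t$ converges in total variation to that uniform law. The truncated risk is bounded by $b$, so the reverse Fatou lemma gives
$$\sup_{\|t\|\le\tau}\mathcal R(P_t)\ge2\operatorname{tr}(A\Gamma)-B.$$
Let $R\to\infty$, and apply the result with arbitrarily small radii in place of $\tau$. ∎

### B.3 Proof of Theorem 3.3(ii)

Take $\nu$ and $s$ from Lemma B.1, with $\|g\|\le\rho$. For small $r>0$, let $\phi(u)=u\,\chi(\|u\|/r)$. Here $\chi$ is a smooth cutoff with values in $[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$.

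Let $\varpi$ be a smooth function that vanishes on $[0,r/4]$, with $\varpi''$ positive on $(r/4,2r)$ and zero elsewhere. For $(y,g)\sim\nu$, define
$$f'(u)=y+g^\top\phi(u)+\tfrac12u^\top Hu+C_1\varpi(\|u\|).$$
The Hessian of $g^\top\phi$ is bounded and supported in $r/2\le\|u\|\le r$. On that shell, $\varpi(\|u\|)$ has a uniformly positive definite Hessian. So $f'$ is convex when $C_1$ is large, and its second and third derivatives are bounded.

Put $P_t=(1+t^\top s)\nu$ and $\Gamma=\mathbb E_\nu[gs^\top]$. Near the origin, the population loss is a constant plus $(\Gamma t)^\top u+\frac12u^\top Hu$. For small $t$, its minimizer is $-H^{-1}\Gamma t$ and its Hessian there is $H$. The law of the value and gradient at the minimizer tends to $\nu$ as $t\to0$. Also $\operatorname{tr}(A\Gamma)=a(\nu,s)$.

Queries at $u_0,\dots,u_m$ reveal exactly
$$y+g^\top\phi(u_0)\quad\text{and}\quad g^\top(\phi(u_j)-\phi(u_0)),\qquad j=1,\dots,m.$$
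Hence $\bar s=\mathbb E[s\mid\mathcal T]$ equals $U(y+g^\top\phi(u_0),g)$ for a rule $U$ bounded by $\|s\|_\infty$.

In the identity $\mathbb E\|\bar s\|^2=\mathbb E[2s^\top\bar s-\|\bar s\|^2]$, change variables in $y$. This translates the integrable functions $\nu$ and $s\nu$ in the $y$ coordinate by at most $\rho r$. Translation is continuous in $L^1$ for almost every fixed $g$. By dominated convergence in $g$,
$$\mathbb E\|\bar s\|^2\le\mathcal I(\nu,s)+o(1)\quad\text{as }r\to0,$$
uniformly over strategies. Lemmas B.1 and B.2 complete the proof. ∎

### B.4 Proof of Theorem 3.3(iii)

We modify $f$ mainly inside a tiny ball of random radius, and conceal the perturbation from queries outside that ball.

*Construction.* Fix a small $\eta>0$. Take $\nu$ and $s$ from Lemma B.1. Choose $\nu$ so close to $\mu$ that $z'=(y',g')\sim\nu$ can be coupled with $f$ to satisfy $\Pr(\|z'-z\|>\eta)\le\eta$. This is possible by the coupling characterization of the Prokhorov metric (Strassen, 1965).

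Choose $\rho$ so that $\|g'\|\le\rho$, and so that $f$ is $\rho$-Lipschitz on the ball of radius $2/\epsilon$ with probability at least $1-\eta$. Let $B\sim\mathrm{Bernoulli}(\eta)$ be independent. Call the outcome *good* if this Lipschitz bound holds, $\|z'-z\|\le\eta$, and $B=0$. Define
$$f_{\rm out}(u)=\begin{cases}\inf_x\{f(x)+\rho\|u-x\|\}-y+3\eta\|u\|&\text{on the good event},\\(\rho+2\eta)\|u\|&\text{otherwise}.\end{cases}$$
On the good event, the infimum is at least $y+g^\top u$ everywhere and equals $f(u)$ for $\|u\|<2/\epsilon$.

Let $f_{\rm in}(u)=g'^\top u+F_1(u)$, where $F_1$ is convex, $\eta$-Lipschitz, and equal to $\frac12u^\top Hu$ near $0$. Then
$$\eta\|u\|\le f_{\rm out}(u)-f_{\rm in}(u)\le C\|u\|.\tag{8}$$

For a large number $N$, let $\xi$ have density $1/(N\xi)$ on $[e^{-2N},e^{-N}]$. Let $Z\sim N(0,1)$. Both are independent of everything else. With $k$ a symmetric mollifier of sufficiently small radius, set
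$$f'=y'+\eta Z+k*\max\{\xi+f_{\rm in},\,f_{\rm out}\}.$$
This loss is convex, with bounded derivatives of every positive order. By (8), there is $C_2>1$, independent of $N$, such that
$$f'(u)-y'-\eta Z=\begin{cases}\xi+g'^\top u+(k*F_1)(u),&\|u\|\le\xi/C_2\quad(\text{inner points}),\\(k*f_{\rm out})(u),&\|u\|\ge C_2\xi\quad(\text{outer points}).\end{cases}$$
The maximum lies between $f_{\rm out}$ and $f_{\rm out}+\xi$. So for small $\eta$ and large $N$, the loss $f'$ satisfies the coupling requirement with room to spare, and the law of its value and gradient at $0$ is close to $\mu$. A small tilt preserves both properties.

Let $s_0(y')=\mathbb E[s(z')\mid y']$, and use the score
$$\tilde s=s_0(y')+\eta^{-1}B\,\big(s(z')-s_0(y')\big).$$
Write $\mathcal G=\sigma(y',B,f_{\rm out})$. Since $B$ is independent of $z'$, and $f_{\rm out}$ is deterministic when $B=1$,
$$\mathbb E[\tilde s\mid z']=s(z'),\qquad\mathbb E[\tilde s\mid\mathcal G]=s_0(y').\tag{9}$$
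As in B.3, the tilted instances have Hessian $H$ and minimizer $-H^{-1}\Gamma t$, with $\operatorname{tr}(A\Gamma)=a(\nu,s)$.

*Information.* The quantity $\mathbb E\|\mathbb E[\tilde s\mid\mathcal T]\|^2$ is the supremum of $\mathbb E[2\tilde s^\top U-\|U\|^2]$ over functions $U$ of $\mathcal T$ bounded by $\|\tilde s\|_\infty$. This bound does not depend on $N$. We may therefore alter the joint law of $(\tilde s,\mathcal T)$ by $o(1)$ in total variation as $N\to\infty$. All estimates below are uniform over strategies.

Describe the transcript by the first answer $Y_0$, at $u_0$, and the difference $\Delta=f'(u_1)-f'(u_0)$, where $u_1=u_1(Y_0)$. Note that, for given query points, $\Delta$ does not involve $Z$.

If $\|u_0\|\ge C_2e^{-N}$, then $u_0$ is always outer. Otherwise $Y_0=y'+\eta Z+O(e^{-N})$, and shifting $Z$ lets us replace $Y_0$ by $y'+\eta Z$. In both cases $Y_0$ is now a function of $(\mathcal G,Z)$, and $\xi$ is independent of $(f,z',B,Z)$.

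Condition on these last variables, which fixes $u_0$ and $u_1$. The probability that one of the two points is neither inner nor outer is $O(1/N)$; on that event set $\Delta=0$. Three cases remain.

- Both points are inner. Then $\Delta$ reveals only $g'^\top(u_1-u_0)$.
- Both points are outer. Then $\Delta$ is a function of $(\mathcal G,Z)$.
- One point $u$ is inner and the other is outer. Then $\Delta$ depends on $g'$, beyond $\mathcal G$, only through $\xi+g'^\top u$. This case restricts $\xi$ to an interval with left endpoint at least $C_2\|u\|$. For $u\ne0$, the density restricted to that interval has total variation, as a function, at most $2/(NC_2\|u\|)$. Translating it by at most $\rho\|u\|$ changes it by $O(1/N)$ in $L^1$. So we may delete the term $g'^\top u$.

Let $E$ be the event that both points are inner. If $u_0$ is always outer, $E$ is empty. Otherwise, $E$ and $u_1-u_0$ are determined by $(y',Z,\xi)$.

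Now reveal $(y',Z,\xi)$, together with $g'^\top(u_1-u_0)$ on $E$ and $\mathcal G$ off $E$. This determines the altered transcript. By (9), the conditional mean of $\tilde s$ becomes
$$U=\begin{cases}\mathbb E[s(z')\mid y',Z,\xi,g'^\top(u_1-u_0)]&\text{on }E,\\ s_0(y')&\text{off }E.\end{cases}$$
This is the output of a one-direction rule applied to $z'$, with randomness $(Z,\xi)$. It is also a conditional mean of $s(z')$. Hence
$$\mathbb E\|U\|^2=\mathbb E[2s^\top U-\|U\|^2]\le\mathcal I(\nu,s).$$
Lemma B.2 applies with $\mathcal I'=\mathcal I(\nu,s)+o(1)$, and Lemma B.1 completes the proof. ∎

## C Proofs of the Closed Forms

### C.1 Proof of Theorem 3.4

*General bounds.* Jensen's inequality gives $q_T(z)\ge\|Ag\|^2$, and hence the lower bound. The function $\mathcal W_m(H,\cdot)$ is upper semicontinuous. Lemma 2.1 with $\Xi\downarrow S$ therefore gives $\mathcal E_m\le\mathcal W_m(H,S)$.

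Enumerate the rules $T_j=\gamma+T_{\Xi,M}(g-\gamma)$, where $\gamma$ and $\Xi\succ0$ have rational entries and $M$ is optimal for $\Xi$. If $\Xi\succeq S(y)+(\bar g-\gamma)(\bar g-\gamma)^\top$, Lemma 2.1 gives
$$\mathbb E[q_{T_j}\mid y]\le\|A\bar g(y)\|^2+\mathcal W_m(H,\Xi).$$
It follows that $\mathbb E\inf_j\mathbb E[q_{T_j}\mid y]\le\mathcal C_m$.

By monotone convergence, finitely many rules approximate this infimum. Choose among them with probabilities that are continuous in $y$ and approximate the best Borel choice in $L^1((1+\|g\|^2)\mu)$. The resulting rules are admissible, so $\mathcal E_m\le\mathcal C_m$.

*Proof of (a).* Let $T$ be admissible with $m=1$, and fix $y$. We may take its direction $v$ in a Borel subset of the unit sphere that contains exactly one point from each antipodal pair. Let $\pi$ be the law of $v$. Let $\tau(v,u)$ be the mean output given direction $v$ and answer $u$. Then, for all $g$,
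$$\int\tau(v,v^\top g)\,\pi(dv)=g,\qquad\int\|\tau(v,v^\top g)\|^2\pi(dv)\le K(1+\|g\|^2).\tag{10}$$
Integrating the inequality against $(1+\|g\|^2)^{-(d+3)/2}$ gives
$$\iint\|\tau(v,u)\|^2(1+u^2)^{-2}\,du\,\pi(dv)<\infty.\tag{11}$$

Let $\varphi$ be a Schwartz function on $\mathbb R$ with Fourier transform $\hat\varphi\in C_c^\infty(0,\infty)$. Let $\alpha$ be smooth on the sphere. Define a Schwartz function $\kappa$ on $\mathbb R^d$ by
$$\hat\kappa(\omega)=\alpha(\omega/\|\omega\|)\,\hat\varphi(\|\omega\|).$$
Since $\hat\kappa$ vanishes near the origin, $\int g\,\kappa(g)\,dg=0$. The marginal of $\kappa$ along $v$ has Fourier transform $r\mapsto\hat\kappa(rv)$, so it equals $\alpha(v)\varphi(u)+\alpha(-v)\varphi(-u)$. Integrating the identity in (10) against $\kappa$ gives
$$\int\Big[\alpha(v)\!\int\tau(v,u)\varphi(u)\,du+\alpha(-v)\!\int\tau(v,u)\varphi(-u)\,du\Big]\pi(dv)=0 .$$
The measure $\pi$ and its reflection are mutually singular, and $\alpha$ is arbitrary. Both inner integrals therefore vanish for $\pi$-almost every $v$.

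Use a countable dense family of $\hat\varphi$. For $\pi$-almost every $v$, the tempered distribution $\tau(v,\cdot)$ then has Fourier transform supported at the origin. It is thus a polynomial, and (11) limits its degree to one. So $\tau(v,u)=\beta_0(v)+\beta_1(v)u$ almost everywhere, with $\beta_0,\beta_1\in L^2(\pi)$.

By (10), $\int\beta_0\,d\pi=0$ and $\int\beta_1v^\top d\pi=I$. By Jensen's inequality,
$$q_T(y,g)\ge\int\|A(\beta_0+\beta_1v^\top g)\|^2d\pi$$
for almost every $g$. Both sides are continuous, so this holds for every $g$. Averaging over the conditional law of $g$ gives
$$\begin{aligned}\mathbb E[q_T\mid y]&\ge\|A\bar g(y)\|^2+\int\|A\beta_1\|^2\,\|S(y)^{1/2}v\|^2d\pi\\&\ge\|A\bar g(y)\|^2+\Big(\int\|A\beta_1\|\,\|S(y)^{1/2}v\|\,d\pi\Big)^2\\&\ge\|A\bar g(y)\|^2+\|AS(y)^{1/2}\|_*^2 .\end{aligned}$$
The last step uses $AS(y)^{1/2}=\int A\beta_1\,(S(y)^{1/2}v)^\top d\pi$. Hence $\mathcal E_1\ge\mathcal C_1$.

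*Proof of (b).* Condition on $y$ and write $g=\bar g+S(y)^{1/2}\xi$. An admissible rule reads at most $m$ linear functionals of $\xi$. We may take these to be $w_j^\top\xi$, with adaptively chosen orthonormal $w_1,\dots,w_m$.

By induction, given the rule's randomness and its first $j$ answers, the component of $\xi$ orthogonal to $w_1,\dots,w_j$ is orthogonally invariant in that complement. Its unconditional mean squared norm is $d-j$. So the conditional mean of $\xi$ given the randomness and all answers is $\bar\xi=\sum_j(w_j^\top\xi)w_j$. The matrix $M=\mathbb E\bar\xi\bar\xi^\top$ satisfies $0\preceq M\preceq I$ and $\operatorname{tr}M=m$.

Unbiasedness gives $\mathbb E[(T-\bar g)\bar\xi^\top]=S(y)^{1/2}$. For $0<\epsilon<1/2$, put
$$M_\epsilon=(1-\epsilon)M+\epsilon(m/d)I\in\mathcal M_m.$$
Expand $\mathbb E\|A(T-\bar g)-AS(y)^{1/2}M_\epsilon^{-1}\bar\xi\|^2\ge0$, and use $M\preceq M_\epsilon/(1-\epsilon)$. This yields
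$$\mathbb E\|A(T-\bar g)\|^2\ge\Big(2-\frac1{1-\epsilon}\Big)\mathcal W_m(H,S(y)).$$
Let $\epsilon\to0$, add $\|A\bar g\|^2$, and average over $y$.

*Proof of (c).* Choose $v$ so that $g\mapsto v^\top g$ is injective on the countable set of values of $g$. There are bounded continuous functions $\gamma$ making $\mathbb E\|g-\gamma(v^\top g)\|^2$ arbitrarily small. With $a$ uniform on $\{1,\dots,d\}$, the rule
$$T=\gamma(v^\top g)+d\,e_ae_a^\top\big(g-\gamma(v^\top g)\big)$$
is admissible and uses two directions. It satisfies $\mathbb E\|T-g\|^2=(d-1)\,\mathbb E\|g-\gamma(v^\top g)\|^2$. Its cost is therefore arbitrarily close to $\mathbb E\|Ag\|^2=\operatorname{tr}(W\Sigma_0)$. ∎

### C.2 Proof of Theorem 3.2

The implication (ii)⇒(i) was proved in A.3. Assume (i), and fix $(H,S)$. Consider the instance $f(\theta)=\frac12\theta^\top H\theta+g^\top\theta$ with $g\sim N(0,S)$. By Theorem 3.4(b), $\mathcal E_m=\mathcal W_m(H,S)$.

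Theorem 3.3(ii) and the continuity of $\Sigma$ now give
$$\operatorname{tr}(W\Sigma(H,S))\ge\mathcal W_m(H,S)\quad\text{for every }W\succ0.$$
Let $\mathcal K$ be the set of matrices satisfying (5). It is closed, convex, and stable under addition of positive semidefinite matrices. Moreover, $\inf_{\Sigma'\in\mathcal K}\operatorname{tr}(W\Sigma')=\mathcal W_m(H,S)$.

If $\Sigma(H,S)\notin\mathcal K$, some symmetric $W$ strictly separates it from $\mathcal K$. Stability under addition forces $W\succeq0$. Adding a small multiple of $I$ preserves strict separation, and this contradicts the displayed inequality. ∎
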